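# The Schur multiplier of the real Cremona group

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the second homology group of the real plane Cremona group and extend its abelianisation map to every homological degree. We also show that the second homology group of the complex plane Cremona group is trivial.

## 1. Introduction

Write $G=\operatorname{Bir}_{\mathbb R}(\mathbb P^2)$ for the real plane Cremona group. All groups are discrete, and homology has integer coefficients unless stated otherwise.

The complex group $\operatorname{Bir}_{\mathbb C}(\mathbb P^2)$ is perfect. In contrast, Zimmermann [Z1, Z2] proved that $H_1(G)$ is an uncountable direct sum of groups of order two, and that $[G,G]$ is the normal closure of $\mathrm{PGL}_3(\mathbb R)$, hence perfect. Large abelian quotients were later found over other perfect fields [LZ, Sn], and they always have exponent two [LS]. In higher degree, He [He] built a contractible complex whose cells generalise Sarkisov links, and used it to study $H_2(\operatorname{Bir}_{\mathbb C}(\mathbb P^2))$. We know of no earlier computation of $H_2(G)$.

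Let $\mathbb H$ be the open upper half plane and $B=\mathbb R_{>0}\cup\mathbb H$. Let $\Gamma$ be the group of maps $b\mapsto cb$ and $b\mapsto c/\bar b$ of $B$, with $c>0$, and let $M_n$ be the set of $\Gamma$-orbits of $n$-element subsets of $B$. For instance, a point of $M_2$ is given by the arguments of $b,b'$ and the number $\bigl|\log|b/b'|\bigr|$. Finally, identify $\mathbb R^2$ with $\mathbb C$, and let $T\subset G$ be the abelian group of maps
$$x\mapsto\frac{ax+b|x|^2}{bx+a},\qquad a,b\in\mathbb R(|x|^2),\quad (a,b)\ne(0,0).$$

**Theorem 1.1.**

1. There are explicit isomorphisms
$$H_1(G)\simeq\bigoplus_{(0,\pi)}\mathbb Z/2,\qquad H_2(G)\simeq\mathbb R\oplus\bigoplus_{M_2}\mathbb Z/2 .$$
2. For every $n\ge2$, the group $H_n(G)$ surjects onto $\bigoplus_{M_n}\mathbb Z/2$. For every even $n$, we have $H_n(G;\mathbb Q)\neq0$.
3. For $n=1,2$, the map $H_n(\mathrm{PGL}_3(\mathbb R))\to H_n(G)$ is zero and the map $H_n(T)\to H_n(G)$ is surjective. The latter is not surjective for $n=3$.

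The description of $H_1(G)$ is Zimmermann's theorem. We reprove it because the index set needs a correction (Remark 4.2). We do not determine $H_n(G)$ for $n\ge3$.

**Corollary 1.2.** Every central extension of $G$ splits over $\mathrm{PGL}_3(\mathbb R)$. A central extension of $G$ by a divisible group splits if and only if the preimage of $T$ is abelian.

By [Z1], uncountably many generators have to be added to $\mathrm{PGL}_3(\mathbb R)$ to obtain $G$. The same is true for relations, whichever generators one chooses.

**Corollary 1.3.** Let $F$ be a free group. The kernel of a surjection $\mathrm{PGL}_3(\mathbb R)*F\to G$ extending the inclusion is not the normal closure of a countable set. Moreover, the perfect group $[G,G]$ has a Schur multiplier of uncountable rank.

Over the complex numbers all of these classes disappear.

**Theorem 1.4.** $H_2(\operatorname{Bir}_{\mathbb C}(\mathbb P^2))=0$.

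This disagrees with the value $\mathbb Z/2$ stated in [He], so we give a short proof that does not use the complex.

Section 2 introduces the complex. Section 3 studies the transformations preserving a pencil of conics. In Section 4 we construct the quotients of Theorem 1.1, and in Section 5 we show that they have no common kernel in degree two. Section 6 treats the complex case.

## 2. Basic notions

Surfaces are smooth, projective and defined over $\mathbb R$. A *non-real point* is a closed point with residue field $\mathbb C$. We put $\mathbb K=\mathbb R(t)$ and refer to [D] for classical facts on del Pezzo surfaces.

### 2.1. The complex of fibrations

A *model* is a surface with a birational map to $\mathbb P^2$, up to isomorphisms compatible with these maps. A *fibration* $X/W$ is a model $X$ together with a morphism with connected fibres onto $W$, a point or $\mathbb P^1$, such that $-K_X$ is relatively ample. It is taken up to automorphisms of $W$. We write $X'/W'\le X/W$ if $X\to X'$ is a morphism and $X\to W$ factors through $W'$. The group $G$ acts on this poset, and the orbits are the isomorphism classes of fibrations.

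The fibrations below $X/W$ are the faces of a polytope of dimension $\rho(X/W)-1$.

* If $W=\mathbb P^1$, it is a cube. Its *directions* are the closed points of $W$ whose fibre is reducible over $\mathbb R$.
* If $W$ is a point, it is the projectivised nef cone of the del Pezzo surface $X$, truncated at the vertices given by conic bundles. Its facets are the extremal birational contractions and the conic bundles of $X$.

Hence the fibrations are the cells of a regular CW complex $\mathcal X$. Its simple connectedness is due to Lamy and Zimmermann [LZ]. The next result is the real case of the main theorem of [He], which is written over algebraically closed fields. We include a proof, based like that one on the geography of models [SC].

**Proposition 2.1.** The complex $\mathcal X$ is contractible.

*Proof.* For a model $Y$, let $P_Y$ be the poset of fibrations $X/W$ such that $Y\to X$ is a morphism. These posets form an exhausting directed family, so it suffices to show that each is contractible. Let $\Omega$ be the set of classes $K_Y+H$, with $H$ an ample $\mathbb R$-class, that lie on the boundary of the pseudoeffective cone. Each ray $K_Y+\mathbb R_{>0}H$ meets this boundary once, so $\Omega$ is homeomorphic to the projectivised ample cone and is contractible.

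Let $\Delta=K_Y+H\in\Omega$. Contracting $\Delta$-negative curves gives $f\colon Y\to X$ and the Zariski decomposition $\Delta=f^*f_*\Delta+E$, where the support of $E$ is the whole exceptional locus. The class $f_*\Delta$ is nef and not big. By the base point free theorem, it is zero or a positive multiple of the fibre class $F$ of a morphism to $\mathbb P^1$. Since $-K_X=f_*H-f_*\Delta$, we obtain a fibration $\mu(\Delta)\in P_Y$.

If $\Delta'\in\Omega$ is close to $\Delta$, then $\Delta'-f^*f_*\Delta'$ is effective with the same support as $E$. In the case of a morphism to $\mathbb P^1$, the class $F$ is interior to the facet of the pseudoeffective cone of $X$ spanned by the fibre components. Then so is $f_*\Delta'$, and the positive part of $\Delta'$ is a positive multiple of $F$. In both cases $\mu(\Delta')\le\mu(\Delta)$. Thus $U_x=\{\Delta\mid\mu(\Delta)\le x\}$ is open for each $x\in P_Y$.

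Given $x=X/W$, take the ample class $-K_X$ if $W$ is a point, and $-K_X+bF$ with $b\gg0$ otherwise. Pull it back and subtract a small exceptional divisor to get an ample class on $Y$. This gives $\Delta_x\in\Omega$ with $\mu(\Delta_x)=x$. The Zariski decomposition is linear along the segment from any $\Delta\in U_x$ to $\Delta_x$, so $U_x$ is star-shaped. A map to a poset for which all the sets $U_x$ are open and contractible is a weak equivalence [M, Theorems 2 and 6]. ∎

Let $Q$ be $\mathbb P^1_{\mathbb C}\times\mathbb P^1_{\mathbb C}$ with the real structure $(x,y)\mapsto(\bar y,\bar x)$. The coordinate $x$ identifies $Q(\mathbb R)$ with the Riemann sphere, and $\operatorname{Aut}(Q)=\mathrm{PGL}_2(\mathbb C)\rtimes\mathbb Z/2$. Write $X(a,b)$ for a del Pezzo surface obtained from $X$ by blowing up $a$ real and $b$ non-real points. By Comessatti's classification [C], [BM, §2], the del Pezzo cells of small dimension are the following.

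| Dimension | Surfaces |
|---|---|
| 0 | $\mathbb P^2,\ Q$ |
| 1 | $\mathbb F_0,\ \mathbb F_1,\ \mathbb P^2(0,1)=Q(1,0),\ Z=Q(0,1)$ |
| 2 | $\mathbb P^2(2,0),\ \mathbb P^2(1,1)=Q(2,0),\ \mathbb F_0(0,1),\ \mathbb P^2(0,2),\ Q(0,2)$ |
| 3 | $\mathbb P^2(3,0),\ \mathbb P^2(2,1),\ \mathbb P^2(1,2),\ \mathbb F_0(0,2),\ \mathbb P^2(0,3),\ Q(0,3)$ |

### 2.2. Conic bundles

We realise $Z$ as the blow-up of $Q$ at $(0,\infty)$ and $(\infty,0)$, with the conic bundle $t=xy$. On real points $t=|x|^2$. The fibres over $0$ and $\infty$ are pairs of conjugate lines, and $\operatorname{Aut}(Z)$ consists of the maps $x\mapsto ax^{\pm1}$ and $x\mapsto a\bar x^{\pm1}$.

The conic bundle vertices of $\mathcal X$ are the Hirzebruch surfaces and $Z$ [BM, §2]. Accordingly there are two orbits of pencils, of *type $*$* and *type $\circ$*. Their stabilisers are conjugate to the groups $\mathcal J_*=\mathrm{PGL}_2(\mathbb K)\rtimes\mathrm{PGL}_2(\mathbb R)$ and $\mathcal J_\circ$ of [Z1].

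Two vertices with the same pencil differ by elementary transformations. Those over a closed point $b$ form the Bruhat–Tits tree $\mathcal T_b$ of $\mathrm{PGL}_2(\mathbb K_b)$, where $\mathbb K_b$ is the completion. So the cubes with a given pencil form the restricted product of the trees $\mathcal T_b$. For type $*$, the point $b$ is arbitrary. For type $\circ$, it runs through $B$, and we write the product as $\mathcal R\times\mathcal N$, separating the real and the non-real directions. An edge of type $\circ$ with direction $z\in\mathbb H$ is called *imaginary*, and $\arg z\in(0,\pi)$ is its *angle*. Its underlying surface has degree $4$.

The group $\mathcal J_\circ$ acts on $B$ through $\Gamma$, onto which $\operatorname{Aut}(Z)$ already surjects. The kernel is $\Lambda=D^*/\mathbb K^*$, where $D$ is the quaternion division algebra
$$D=\mathbb C(t)\oplus\mathbb C(t)j,\qquad j^2=t,\qquad ja=\bar aj .$$
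The element $a+bj$ acts by $x\mapsto(ax+bt)/(\bar bx+\bar a)$, so that $T=\mathbb R(j)^*/\mathbb K^*$. The group $\Lambda$ is transitive on the vertices of $\mathcal R\times\mathcal N$, since they are all isomorphic to $Z$.

The reduced norm $a\bar a-tb\bar b$ induces $N\colon\Lambda\to\mathbb K^*/\mathbb K^{*2}$, the spinor norm used in [Z1]. For $b\in B$ and $w=\sqrt b$, define $f_b\in T$ by
$$f_b=j-w\quad(b\text{ real}),\qquad f_b=(j-w)(j-\bar w)\quad(b\in\mathbb H).$$
Its norm is $b-t$, respectively $(b-t)(\bar b-t)$. It moves the vertex $Z$ to a neighbour in direction $b$.

**Lemma 2.2.** Let $X$ be a cell $Q(0,2)$.

1. It has exactly two conic bundles. They are imaginary edges of the same angle.
2. They define a double cover $X\to\mathbb P^1\times\mathbb P^1$, whose involution reverses both edges, and hence the orientation of the cell.
3. There is a $3$-cell whose facets of the form $Q(0,2)$ are $X$ and two surfaces isomorphic to each other.

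*Proof.* The surface $X$ is the blow-up of $Z$ at $q=(u,\bar v)$ and its conjugate, with $0,\infty,u,v$ distinct and $u/v\notin\mathbb R$. Two of its ten conic classes are real. They give $t$ and
$$t'=\frac{(x-u)(y-\bar u)}{(x-v)(y-\bar v)}.$$
Since $t(q)=u\bar v$ and $t'(0,\infty)=u/v$, we get (1). The two classes have intersection $2$ and sum $-K_X$. So $(t,t')$ is a finite double cover, and its involution exchanges the components of each singular fibre. This gives (2).

The Möbius involution with $0\leftrightarrow u$ and $\infty\leftrightarrow v$ acts on $X$ and exchanges the two conic bundles. Let $r\in X(\mathbb R)$ be a fixed point. The only real points on the sixteen lines of $X$ are $0,\infty,u,v$, so the blow-up of $r$ is a cubic surface. Its real lines are the exceptional curve and the two real conics through $r$. The involution exchanges the last two, which gives (3). ∎

### 2.3. Homology

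We use equivariant homology [Br, VII], so that $H_n(G)=H_n^G(\mathcal X)$. If an invariant subcomplex $\mathcal V$ is obtained from $\mathcal U$ by adding $p$-cells, then
$$H^G_{p+q}(\mathcal V,\mathcal U)=\bigoplus_\sigma H_q(G_\sigma;\mathbb Z_\sigma).$$
Here $\sigma$ runs through the orbits of added cells, and $\mathbb Z_\sigma$ is the orientation module. The orientation-preserving subgroup of $G_\sigma$ surjects onto $H_1(G_\sigma;\mathbb Z_\sigma)$. An invariant cellular $n$-cocycle on $\mathcal V$ that vanishes on $\mathcal U$ defines a homomorphism on $H_n^G(\mathcal V,\mathcal U)$.

Commuting elements $g_1,\dots,g_n$ define a class $g_1\wedge\dots\wedge g_n$, which is invariant under conjugation. The map $h\mapsto g\wedge h$ is a homomorphism on the centraliser of $g$.

For an infinite field $k$, the second homology of the diagonal subgroup surjects onto $H_2(\mathrm{GL}_n(k))$ [Su]. Together with the exact sequence $H_2(\mathrm{GL}_n(k))\to H_2(\mathrm{PGL}_n(k))\to\mu_n(k)$, this gives the following.

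**Lemma 2.3.** Modulo the classes coming from the diagonal subgroup:

* $H_2(\mathrm{PGL}_2(k))$ is generated by $\varepsilon=(x\mapsto-x)\wedge(x\mapsto1/x)$ if $\operatorname{char}k=0$;
* $H_2(\mathrm{PGL}_3(\mathbb R))$ is zero;
* $H_2(\mathrm{PGL}_3(\mathbb C))$ is generated by $\operatorname{diag}(1,\omega,\omega^2)\wedge c$, where $\omega=e^{2\pi i/3}$ and $c$ permutes the coordinates cyclically.

## 3. The group $\mathcal J_\circ$

Let $o$ be the vertex of $\mathcal N$ given by $Z$, and let $\Lambda_o$ be its stabiliser in $\Lambda$. The aim of this section is to compute the abelianisation of the stabiliser of an edge of $\mathcal N$.

### 3.1. Approximation and transitivity

The first lemma is a variant of the fact that real points generate the Picard group of a real curve that has any; compare [Sd].

**Lemma 3.1.** Let $C$ be a smooth projective real curve with a real point, and $L$ its function field. Let $\Sigma$ be a finite set of non-real points, and for $P\in\Sigma$ let $U_P\subset L_P^*$ be non-empty and open. Then some $f\in L^*$ lies in every $U_P$ and has no non-real zero or pole outside $\Sigma$.

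*Proof.* Take a large modulus $\mathfrak m$ supported on $\Sigma$, with generalised Jacobian $J$ [Se], and a real point $P_0$. The summation map $C^{\dim J}\dashrightarrow J$ is dominant and $C(\mathbb R)$ is Zariski dense, so this map is a submersion at some real point. Hence the classes $P-P_0$ with $P$ real generate an open subgroup of $J(\mathbb R)$, which contains the identity component. As $C(\mathbb C)\setminus\Sigma$ is connected, the identity component contains all classes $P+\bar P-2P_0$.

Therefore every divisor prime to $\Sigma$ differs from a divisor supported on real points by the divisor of a function congruent to $1$ modulo $\mathfrak m$. Choose $f\in\bigcap U_P$ by weak approximation and correct it by such a function. ∎

The edges at $o$ in direction $z\in\mathbb H$ correspond to the points of the fibre $F_z\simeq\mathbb P^1_{\mathbb C}$ of $Z$, on which $x$ is a coordinate.

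**Lemma 3.2.** The group $\Lambda_o$ acts on $F_z$ through all of $\mathrm{PGL}_2(\mathbb C)$, and transitively on $F_z\times F_{z'}$ for $z\ne z'$. Consequently, the $\mathcal J_\circ$-orbits of oriented edges of $\mathcal N$ are classified by the angle. The orbits of squares are classified by the pair of directions modulo $\Gamma$, and each square is reversed by an element of $\Lambda$.

*Proof.* An element $f(j)\in T$ with no non-real zero or pole lies in $\Lambda_o$. It fixes the points $\pm\sqrt z$ of $F_z$, with multipliers $(f(\sqrt z)/f(-\sqrt z))^{\pm1}$. By Lemma 3.1, the multipliers over $z$ and $z'$ can be prescribed independently. Conjugating by the rotations $x\mapsto ux$, $|u|=1$, moves the fixed points away from any given finite set. This gives the transitivity. The rotated tori generate a connected algebraic subgroup of $\mathrm{PGL}_2(\mathbb C)$ without fixed point, hence the whole group. Finally, $\Lambda$ is transitive on vertices, and therefore on squares with given directions and a marked vertex. ∎

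### 3.2. The stabiliser of an edge

Fix $z\in\mathbb H$ and a point $q\in F_z$. Let $e$ be the corresponding oriented edge of $\mathcal N$ and $I\subset\Lambda_o$ its stabiliser. Let $m\colon I\to\mathbb C^*$ be the multiplier at $q$ of the action on $F_z$.

Norms are non-negative for $t<0$, and those of elements of $\Lambda_o$ have even order at all non-real points. So $N(I)$ lies in the subgroup $V\subset\mathbb K^*/\mathbb K^{*2}$ generated by $-t$ and the $a-t$, $a>0$.

**Proposition 3.3.** The map $(m,N)$ induces an isomorphism $H_1(I)\simeq\mathbb C^*\times V$.

*Proof.* For a quadratic subfield $L\subset D$, put $T_L=L^*/\mathbb K^*$. Its normaliser is $T_L\sqcup T_Ln$, and every element of $T_Ln$ is an involution.

At a non-real point $b$ we have $\mathbb K_b\simeq\mathbb C((s))$, so $L_b=L\otimes\mathbb K_b$ is split or ramified. The group $L_b^*$ preserves a *core* in $\mathcal T_b$, which is an apartment in the first case and an edge in the second. It is transitive on the vertices at a given distance from the core, since lattices in $L_b$ with the same multiplier ring are proportional. The involution $n$ also preserves the core.

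*Step 1. Suppose that $L$ is formally real, and that $e$ does not lie in the core at $z$ if $L_z$ is split. Then $T_Ln$ meets $I$.*

By the above, $e$ and $ne$ lie in the same $L_b^*$-orbit in each factor of $\mathcal N$. In almost all factors they are the same vertex of the core, which is fixed by the units. Stabilisers are open, so Lemma 3.1 gives $\tau\in T_L$ with $\tau ne=e$.

*Step 2. Every $\gamma\in\ker m$ is a product of an even number of involutions of $I$.*

Suppose first that $\gamma$ acts non-trivially on $F_z$, and let $L=\mathbb K(\gamma)$. The action is unipotent, so $e$ does not lie in an apartment of $L_z^*$. The function $\operatorname{tr}(\gamma)^2/N(\gamma)\in\mathbb K$ takes the value $4$ at $z$. It is not identically $4$, because $D$ has no non-zero nilpotents. So it has a pole $b$, and $L_b$ is split. The point $b$ is real, since $\gamma$ fixes a vertex in every non-real factor. Thus $L$ embeds in $\mathbb R((s))$. Step 1 gives $n\in I$, and $\gamma=(\gamma n)n$.

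An element acting trivially on $F_z$ is a product of two elements of the previous kind, by Lemma 3.2.

*Step 3. Involutions $s,s'\in I$ with the same norm are conjugate in $I$.*

By the Skolem–Noether theorem, $s'=gsg^{-1}$ with $g\in\Lambda$. Let $L=\mathbb K(s)=\mathbb K(\sqrt{-N(s)})$. It is split at every non-real point, and the fixed set of $s$ there is the apartment. Hence $e$ and $g^{-1}e$ lie in the product of these apartments. The involution $n$ commutes with $s$ and reverses the apartment at $z$. Replacing $g$ by $gn$ if necessary, we may assume that the two edges point the same way.

It remains to find $\tau\in T_L$ with $\tau e=g^{-1}e$, for then $g\tau\in I$ conjugates $s$ to $s'$. This amounts to prescribing the orders of an element of $L^*$ at the points over $\mathbb H$. If $N(s)\ne1$ in $V$, then $L$ is formally real and Lemma 3.1 applies. Otherwise $L=\mathbb C(t)$ and the claim is clear.

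*Step 4. Conclusion.*

Let $T'$ be a conjugate of $T$ by a rotation such that $q$ is not one of its fixed points. We claim that every $v\in V$ is the norm of some $\tau\in T'\cap\ker m$. Take a product $f$ of $j$ and of elements $f_a$, $a>0$, with norm $v$. By Lemma 3.1 there is $f'\in T\cap\Lambda_o$ such that $ff'^2$ acts trivially on $F_z$. Its conjugate is the required $\tau$. As $m$ is surjective by Lemma 3.2, so is $(m,N)$.

Let $\chi\colon I\to H_1(I)$ be the projection, and use Step 1 to choose an involution $n\in I$ inverting $T'$. For $\tau\in T'\cap I$, the class $\chi(\tau)=\chi(\tau n)-\chi(n)$ depends only on $N(\tau)$, by Step 3. So it equals $h(N(\tau))$ for a homomorphism $h\colon V\to H_1(I)$. By Step 3 again, every involution $s\in I$ satisfies $\chi(s)=\chi(n)+h(N(sn))$. Step 2 now gives $\chi=h\circ N$ on $\ker m$, which proves injectivity. ∎

## 4. Quotients of the homology of $\operatorname{Bir}_{\mathbb R}(\mathbb P^2)$

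We write $[\theta]$ and $[S]$ for the basis vectors indexed by an angle $\theta$ and by the orbit of a set $S\subset B$.

### 4.1. Counting cubes

Assign $[\theta]$ to each imaginary edge of angle $\theta$, and $0$ to the other edges. The only $2$-cells with imaginary edges are squares and the cells $Q(0,2)$. By Lemma 2.2 we obtain a cocycle modulo $2$, hence a homomorphism $\varphi\colon G\to\bigoplus_{(0,\pi)}\mathbb Z/2$. It satisfies $\varphi(f_z)=[\arg z]$.

**Proposition 4.1.** The kernel of $\varphi$ is the normal closure $G_0$ of $\mathrm{PGL}_3(\mathbb R)$. In particular, $\varphi$ is the abelianisation map.

*Proof.* We have $G_0\subset[G,G]\subset\ker\varphi$, as $\mathrm{PGL}_3(\mathbb R)$ is perfect. The group $G_0$ contains $\mathcal J_*$ and all quadratic maps [Z1, §6.2], and $G$ is generated by $\mathrm{PGL}_3(\mathbb R)$, $\mathcal J_*$ and $\mathcal J_\circ$ [BM], [Z1, §4.1]. Since $\operatorname{Aut}(Q)$ is generated by the similarities and an inversion, it lies in $G_0$, and so does $\operatorname{Aut}(Z)$.

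The group $\operatorname{Aut}(Z)$ is transitive on the edges of $\mathcal R$ at $Z$. Such an edge is the conic bundle of $\mathbb P^2(0,2)$, and it is reversed by a linear map exchanging the two non-real points. Hence the stabiliser $J'$ of $o$ in $\mathcal J_\circ$ lies in $G_0$. By Lemma 3.2, the group $\mathcal J_\circ$ is generated by $J'$ and the $f_z$ with $|z|=1$, and $f_z^{-1}\in J'f_zJ'$. So $G/G_0$ is generated by commuting elements of order at most two, which $\varphi$ sends to a basis. ∎

**Remark 4.2.** The homomorphism of [Z1] identifies the angles $\theta$ and $\pi-\theta$. This comes from the last lemma of [Z1, §3.1], where the scalar should be positive instead of negative. For example, in the notation used there, $q=[2i:0:1]$ gives $\alpha_q(p_2)=[1:0:2i]$, and $\pi_\circ$ has the value $(-7-24i)/25$ at both points. The statement of the main theorem of [Z1] is not affected.

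For $n\geq2$, we define an invariant $n$-cochain $\Psi_n$ with values in $\bigoplus_{M_n}\mathbb Z/2$.

* On a cube of type $\circ$ with set of directions $S$, its value is $[S]$.
* If $n=2$, its value on a square of type $*$ with directions $z,z'\in\mathbb H$ is $[\{1,\rho\}]$, where $\rho=\rho(z,z')=|z-z'|^2/|z-\bar z'|^2$.
* On a del Pezzo surface $X$ of degree $4$, its value is that of the following cube. Blow up a real point $r$ lying on no line, with exceptional curve $E$, and take the conic bundle $|-K-E|$ of the resulting cubic surface.
* It vanishes on all other $n$-cells.

The number $\rho\in(0,1)$ classifies the pairs of points of $\mathbb H$ under $\mathrm{PGL}_2(\mathbb R)$, and distinct values of $\rho$ give distinct vectors $[\{1,\rho\}]$.

The third rule does not depend on $r$. Indeed, $X\subset\mathbb P^4$ is the base locus of a pencil of quadratic forms $q_s$, and the fibres of $|-K-E|$ are the conics defined by $q_s$ on $r^\perp/r$. By Witt cancellation, their isomorphism classes do not depend on $r$. They determine the type of the cube and its directions up to $\Gamma$.

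**Proposition 4.3.** The cochain $\Psi_n$ is a cocycle, and the induced map $H_n(T)\to H_n(G)\to\bigoplus_{M_n}\mathbb Z/2$ is surjective.

*Proof.* We sum $\Psi_n$ over the facets of an $(n+1)$-cell. In a cube, opposite facets cancel. For a del Pezzo surface $X$ we distinguish four cases.

*Degree at least $5$.* All the terms vanish.

*Degree $1$ or $2$.* The Bertini or Geiser involution acts as $-1$ on $K_X^\perp$, so it permutes the facets freely.

*Degree $3$.* The conic bundles are the systems $|-K_X-E|$ with $E$ a real line. Each cancels with the contraction of $E$, by definition. The other facets have degree $5$.

*Degree $4$.* Only conic bundles contribute, and only if $n=2$. So $X$ is $\mathbb F_0(0,2)$ or $\mathbb P^2(1,2)$. The conic bundles come in pairs $F,-K_X-F$, given by the two rulings of a singular quadric containing $X$.

On $\mathbb F_0(0,2)$ the two rulings of $\mathbb F_0$ belong to different pairs, so at least two singular quadrics are real. The reflection in the vertex of one of them is an automorphism of $X$ that exchanges the rulings of each of the others. Hence every pair cancels.

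Let $X=\mathbb P^2(1,2)$ be the blow-up of $r,a,\bar a,b,\bar b$. Its conic bundles are the lines through $r$ and the conics through the other four points. In terms of determinants, the latter is given by
$$t(p)=\frac{[a\,b\,p]\,[\bar a\,\bar b\,p]}{[a\,\bar b\,p]\,[\bar a\,b\,p]},$$
and its directions are $1$ and $t(r)$. If $z,z'$ are the slopes of the lines $ra$ and $rb$, then $t(r)=|z-z'|^2/|z-\bar z'|^2$. So the two terms cancel.

For surjectivity, colour the vertices of each tree with two colours. This maps $\mathcal R\times\mathcal N$ to the cube $[0,1]^S$ for every finite $S\subset B$. An element $g\in\Lambda$ reflects the coordinate $b$ exactly when $v_b(N(g))$ is odd. The equivariant class of the top cell of $[0,1]^S$ is the product of the coordinate characters. So for commuting $g_i\in\Lambda$,
$$\Psi_n(g_1\wedge\dots\wedge g_n)=\sum_{|S|=n}\det\bigl(v_b(N(g_i))\bigr)_{b\in S,\,i}\;[S].\tag{1}$$
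In particular, $\Psi_n(\bigwedge_{b\in S}f_b)=[S]$. ∎

For $f,g\in\mathbb K^*$, let $\langle f,g\rangle\in H_2(G)$ be the class of the commuting maps $(fx,t)$ and $(gx,t)$ in $\mathcal J_*$. Put $q_z=(t-z)(t-\bar z)$. The proof of (1) applies to $\mathrm{PGL}_2(\mathbb K)$ and gives
$$\Psi_2\langle q_z,q_{z'}\rangle=[\{1,\rho(z,z')\}].\tag{2}$$

### 4.2. A real-valued class

We pair the base point cocycle, which underlies the blow-up complex of [LU], with the Jacobian.

Let $\mathcal L$ be the set of non-real points of all models, two points being identified if they have the same local ring. For a model $X$, let $\mathcal L_X$ consist of those lying on models that dominate $X$. For a morphism $X'\to X$, the set $\mathcal L_X$ is the disjoint union of $\mathcal L_{X'}$ and the non-real points blown up. Therefore $\delta(g)=1_{g\mathcal L_X}-1_{\mathcal L_X}$ is a $1$-cocycle with values in $\mathbb Z[\mathcal L]$, whose class does not depend on $X$.

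For each $p\in\mathcal L$, choose a norm on the determinant of the tangent space at $p$. The logarithm of the ratio between the norms transported by $g$ and the chosen ones is a $1$-cocycle $\eta(g)\in\mathbb R^{\mathcal L}$, whose class does not depend on the choice. The pairing of $\mathbb Z[\mathcal L]$ with $\mathbb R^{\mathcal L}$ gives
$$\beta=\delta\cup\eta\in H^2(G;\mathbb R)=\operatorname{Hom}(H_2(G),\mathbb R).$$

**Lemma 4.4.** For $a,a'>0$ and $z\in\mathbb H$ we have, with signs independent of $a$,
$$\beta\langle a,t^2+1\rangle=\pm2\log a,\qquad\beta(f_a\wedge f_{a'})=0,\qquad\beta(f_z\wedge f_a)=\pm2\log\left|\frac{\sqrt z-\sqrt a}{\sqrt z+\sqrt a}\right| .$$

*Proof.* Let $f$ and $g$ commute. Suppose that $\delta(f)=0$ and that $f$ fixes every point in the support of $\delta(g^{-1})$. Evaluating the cup product on the cycle $[g|f]-[f|g]$ gives
$$\beta(g\wedge f)=\sum_p\delta(g^{-1})(p)\,\log|\det D_pf| .$$
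Take $X=\mathbb F_0$ for the first formula and $X=Z$ for the others. The maps $(ax,t)$ and $f_a$ have $\delta=0$, which gives the second formula.

In the two remaining cases, $g$ involves exactly one non-real elementary transformation, centred on a section fixed by $f$. So $\delta(g^{-1})$ is the difference between the centre of its inverse and its centre. The Jacobians of $f$ at these two points are the multiplier of $f$ on the fibre and its reciprocal. ∎

**Corollary 4.5.** The map $(\beta,\Psi_2)\colon H_2(T)\to\mathbb R\oplus\bigoplus_{M_2}\mathbb Z/2$ is surjective, and $\beta^n\neq0$ for all $n$.

*Proof.* The classes $2f_z\wedge f_a$ lie in $\ker\Psi_2$, and their images under $\beta$ fill an interval, which generates $\mathbb R$. With Proposition 4.3 this gives the first claim.

For distinct $z_1,\dots,z_n$, the functions $a\mapsto\beta(f_{z_i}\wedge f_a)$ are linearly independent, because their derivatives with respect to $\sqrt a$ have distinct poles. Choose $a_1,\dots,a_n$ with $d=\det\beta(f_{z_i}\wedge f_{a_k})\ne0$. Then $\beta^n$ takes the value $\pm n!\,d$ on the wedge of these $2n$ elements. ∎

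## 5. The kernel of the quotient

We now show that $(\beta,\Psi_2)$ is injective on $H_2(G)$. We push a class in the kernel down a filtration of $\mathcal X$, until it comes from $\mathrm{PGL}_3(\mathbb R)$, $\operatorname{Aut}(Q)$ and $\mathcal J_*$. The filtration is as follows.

* $\mathcal X_0$ is the union of the cells with no face of type $\circ$.
* $\mathcal X_1$ is the union of the cells with no imaginary edge.
* $\mathcal X_2$ is the union of $\mathcal X_1$ and all cubes.
* $\mathcal X_3$ is the union of $\mathcal X_2$ and the cells $Q(0,2)$. It contains the $2$-skeleton of $\mathcal X$.

### 5.1. Cells with an imaginary edge

We use three homomorphisms on $H_2^G(\mathcal X_3,\mathcal X_1)$. The first is the natural map $c$ to $H_2^G(\mathcal X_3,\mathcal X_2)$. By Lemma 2.2(2), this group has one summand $\mathbb Z/2$ for each isomorphism class of surfaces $Q(0,2)$. The second is the component $\Psi'$ of $\Psi_2$ on the pairs that meet $\mathbb H$.

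For the third, let $e$ be an oriented imaginary edge. The orientation orders the components $\ell_0,\ell_1$ of its reducible fibre. Their tangent lines at the node give a complex line $L(e)=\operatorname{Hom}(T\ell_0,T\ell_1)$, and reversing $e$ gives the dual line. The square of an element of $G$ fixing $e$ is a rotation $x\mapsto ux$ of $Z$ with $|u|=1$, so such an element preserves the norms on $L(e)$. We can therefore choose a $G$-invariant family of norms $\|\cdot\|_e$ and scale it so that opposite orientations have dual norms.

Parallel edges of a cube have the same line $L(e)$. On a cube, choose a non-zero vector $v$ for each non-real direction, and take the coboundary of the $1$-cochain that sends an imaginary edge $e$ of angle $\theta$ to $\log\|v\|_e\,[\theta]$ and other edges to $0$. The result does not depend on the vectors. Extending by zero, we obtain an invariant $2$-cocycle $\lambda$ on $\mathcal X_3$ with values in $\bigoplus_{(0,\pi)}\mathbb R$. It vanishes on $\mathcal X_1$.

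**Lemma 5.1.** The map $(c,\Psi',\lambda)$ is injective on $H_2^G(\mathcal X_3,\mathcal X_1)$.

*Proof.* Let $\xi$ be in the kernel, and let $\mathcal N^i$ denote the $i$-skeleton of $\mathcal N$. As $c(\xi)=0$ and $\mathcal R$ is contractible, $\xi$ comes from
$$H_2^G(\mathcal X_2,\mathcal X_1)=H_2^{\mathcal J_\circ}(\mathcal R\times\mathcal N,\mathcal R\times\mathcal N^0)=H_2^{\mathcal J_\circ}(\mathcal N,\mathcal N^0).$$
By Lemma 3.2, the group $H_2^{\mathcal J_\circ}(\mathcal N,\mathcal N^1)$ is a quotient of a sum of groups $\mathbb Z/2$ indexed by the orbits of pairs in $\mathbb H$. The corresponding components of $\Psi'$ are injective on it. So $\xi$ comes from $H_2^{\mathcal J_\circ}(\mathcal N^1,\mathcal N^0)$.

For each angle $\theta$, let $z=e^{i\theta}$, and let $e_\theta$ be the oriented edge of $\mathcal N$ given by the point $q=(e^{i\theta/2},e^{i\theta/2})$ of $F_z$. Its stabiliser in $\mathcal J_\circ$ is $I\rtimes\langle g_0\rangle$, where $I$ is as in §3.2 and $g_0$ is the inversion $x\mapsto1/\bar x$. Thus $\xi$ is a sum, over finitely many $\theta$, of classes $[\gamma]$ with $\gamma\in I\rtimes\langle g_0\rangle$. The class $[\gamma]$ is additive in $\gamma$. Its underlying cellular chain is the product of $e_\theta$ with a path in $\mathcal R$ from a vertex to its image under $\gamma$.

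We first eliminate $g_0$. Blow up $q$ and its conjugate. We get the surface $X$ in the proof of Lemma 2.2, with $u=\bar v=e^{i\theta/2}$. The inversion $g_0$ acts on $X$, trivially on $\operatorname{Pic}(X)$, so it fixes the cell $X$ pointwise. The product of the loop $g_0$ with this cell is a relative $3$-chain. Its boundary shows that, in $H_2^G(\mathcal X_3,\mathcal X_1)$, the classes defined by $g_0$ on the two imaginary edges of $X$ agree up to sign. But $t'\circ g_0=t'$, so on the second edge $g_0$ acts trivially on the base. Moving this edge over $e_\theta$ by an element of $G$, we obtain $[g_0]=[\gamma]$ for some $\gamma\in I$.

Hence $\xi$ comes from the direct sum over $\theta$ of the coinvariants $H_1(I)_{g_0}$. On $H_1(I)=\mathbb C^*\times V$, the inversion acts by complex conjugation and by $t\mapsto1/t$. The latter sends $a-t$ to $(a^{-1}-t)(-t)$ modulo squares. Taking $a=1$ shows that $-t$ vanishes in the coinvariants. So
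$$H_1(I)_{g_0}=\mathbb R_{>0}\times\bigoplus_{\{a,a^{-1}\}\subset\mathbb R_{>0}}\mathbb Z/2 .$$
An element $\gamma\in I$ acts on $T\ell_0$ by $m(\gamma)$ and on $T\ell_1$ by $m(\gamma)^{-1}$. Therefore
$$\lambda[\gamma]=\pm2\log|m(\gamma)|\,[\theta],\qquad\Psi'[\gamma]=\sum_{a>0}v_a(N(\gamma))\,[\{a,z\}].$$
The orbit of $\{a,z\}$ determines $\theta$ and $\{a,a^{-1}\}$. So $(\lambda,\Psi')$ is injective on the direct sum of the coinvariants, and $\xi=0$. ∎

**Lemma 5.2.** The values of $\lambda$ on the boundaries of the $3$-cells of $\mathcal X$ generate $\bigoplus_{(0,\pi)}\mathbb R$.

*Proof.* For $\zeta=2\cosh(l+i\phi)\in\mathbb H$, with $l>0$, let $S\subset\mathbb P^3$ be the smooth cubic surface with affine equation
$$x_2^2+x_3^2-x_1x_2x_3+(x_1-\zeta)(x_1-\bar\zeta)=0 .$$
The conic bundle $x_1$ has a pair of conjugate lines over $\pm2$, a pair of real lines over $\infty$, and further singular fibres over $\zeta,\bar\zeta$. The real locus lies over $|x_1|\ge2$ and is connected. So $S$ is rational [C] of Picard rank $4$, and defines a $3$-cell.

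Its real lines are the three lines $L_i$ at infinity, and its conic bundles are the $x_i$. Let $X_k$ be the surface $Q(0,2)$ obtained by contracting $L_k$. For $\{i,j,k\}=\{1,2,3\}$, the square $(S,x_i)$ has the two imaginary edges $(X_j,x_i)$ and $(X_k,x_i)$. By Lemma 2.2(1), all of these edges have the angle $\theta=\arg\frac{\zeta-2}{\zeta+2}$.

The fibre $x_2=y$, and likewise $x_3=y$, is singular when $(4-y^2)(y^2+|\zeta|^2)=(\zeta+\bar\zeta)^2$. This equation has the root $y=2i\sinh l$. Thus each of the three conic bundles has a non-real singular fibre at a value $\mu+\mu^{-1}$ with $|\mu|=e^l$.

The involution $\sigma_k$ of $X_k$ from Lemma 2.2(2) exchanges the two solutions $x_k$ of the equation of $S$. On the plane $x_i=\mu+\mu^{-1}$, the linear part of $\sigma_j\sigma_k$ is a product of two reflections and has trace $x_i^2-2$. So it has the eigenvalues $\mu^{\pm2}$ along the two components of the fibre. Hence it acts by $\mu^{\pm4}$ on the line $L$ common to the two edges.

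On the other hand, $\sigma_j$ and $\sigma_k$ exchange $L$ with its dual, each isometrically for the norm of its own edge. So the logarithm of the ratio of the two norms is $\pm2l$, and
$$\lambda(\partial S)=2l\,(\pm1\pm1\pm1)\,[\theta].$$
Whatever the signs, $6l[\theta]$ is an integer multiple of this vector. For fixed $\theta$, the point $\zeta$ runs through a circular arc from $-2$ to $2$, on which $l$ takes all values in an interval. The claim follows. ∎

**Proposition 5.3.** Every $\xi\in H_2(G)$ with $\Psi_2(\xi)=0$ comes from $H_2^G(\mathcal X_1)$.

*Proof.* Lift $\xi$ to $H_2^G(\mathcal X_3)$. We may add boundaries of $3$-cells to the lift, and this does not change $\Psi_2$. By Lemma 2.2(3) we can arrange that $c=0$. Adding even multiples of boundaries, we can also arrange that $\lambda=0$, by Lemma 5.2. Now apply Lemma 5.1. ∎

### 5.2. The remaining cells

**Lemma 5.4.** The map $H_2^G(\mathcal X_0)\to H_2^G(\mathcal X_1)$ is surjective.

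*Proof.* Let $Y/\mathbb P^1$ be a cube of type $\circ$ and dimension $n\le2$, with real directions only. Then $Y$ is the blow-up of $Z$ at $n$ real points of distinct smooth fibres. On $Q$, no two of the blown-up geometric points lie on a ruling, and no four lie on a curve of bidegree $(1,1)$. So $Y$ is the del Pezzo surface $Z$, $\mathbb P^2(0,2)$ or $\mathbb P^2(1,2)$, and it has exactly one conic bundle of type $\circ$.

Add to $\mathcal X_0$ the pairs of cells $Y/\mathbb P^1<Y$, for $n=0,1,2$ in turn. All other faces of $Y$ are already present, so each step is an elementary expansion and does not change the equivariant homology. The resulting subcomplex contains the $2$-skeleton of $\mathcal X_1$. ∎

**Proposition 5.5.** The group $H_2^G(\mathcal X_0)$ is generated by the images of $H_2(\mathrm{PGL}_3(\mathbb R))$, $H_2(\operatorname{Aut}Q)$ and $H_2(\mathcal J_*)$.

*Proof.* Let $\mathcal Y_p\subset\mathcal X_0$ be the union of all cubes and of the del Pezzo cells of dimension at most $p$. In the spectral sequence of this filtration,
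$$E^1_{0,q}=H_q(\mathrm{PGL}_3(\mathbb R))\oplus H_q(\operatorname{Aut}Q)\oplus H_q(\mathcal J_*).$$
We must show that $E^\infty_{2,0}=E^\infty_{1,1}=0$.

There are three orbits of del Pezzo $2$-cells, and each has an automorphism reversing its orientation. Their edges are read off from their $(-1)$-curves.

| Cell | Del Pezzo edges | Conic bundle edges |
|---|---|---|
| $S_1=\mathbb P^2(2,0)$ | one $\mathbb F_0$, two $\mathbb F_1$ | two, with real direction |
| $S_2=Q(2,0)$ | two $\mathbb F_1$, two $Q(1,0)$ | one, with non-real direction |
| $S_3=\mathbb F_0(0,1)$ | three $\mathbb F_0$ | three, with non-real direction |

A class in $H_2^G(\mathcal Y_2)$ has an image $(n_1,n_2,n_3)\in E^1_{2,0}=(\mathbb Z/2)^3$. Count modulo $2$ the edges $\mathbb F_0$ in the boundary of its underlying cycle, and then the edges with non-real direction. Squares contribute even numbers, so $n_1=n_3=n_2$. The $3$-cell $\mathbb P^2(2,1)$ lies in $\mathcal X_0$ and has three facets $S_1$, one for each pair of conjugate lines. Its boundary therefore has the image $(1,1,1)$, and $E^\infty_{2,0}=0$.

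The group $E^1_{1,1}$ has three summands.

* For $\mathbb F_1$ it is $\mathbb R^*$, through the Jacobian at the blown-up point.
* For $Q(1,0)$, whose automorphisms are the similarities of the plane, it is $\mathbb R_{>0}\times\mathbb Z/2$, through the ratio and the orientation.
* For $\mathbb F_0$ it is generated by the class of $(x,t)\mapsto(x,-t)$, of order at most two.

For $a>0$, the map $x\mapsto ax$ acts on $S_2$, the blow-up of $Q$ at $x=0$ and $x=\infty$, with ratios $a$ and $a^{-1}$. Its image under $d^1$ has the component $a^{\pm2}\in\mathbb R_{>0}$. For $a\in\mathbb R^*$, the map $\operatorname{diag}(a,1,1)$ acts on $S_1$, with Jacobians $a^{-2}$ and $a$ at the two blown-up points. Its image has the component $a^{\pm3}\in\mathbb R^*$ and no component on $Q(1,0)$.

Modulo boundaries, only the two generators of order two remain. Their images in $E^1_{0,1}$ are independent. The first is detected by the action of $\operatorname{Aut}(Q)$ on the orientation of the sphere, and the second by the action of $\mathcal J_*$ on the orientation of the base circle. Hence $E^2_{1,1}=0$. ∎

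### 5.3. The three subgroups

**Lemma 5.6.** The groups $H_2(\mathrm{PGL}_2(\mathbb R))$, $H_2(\mathrm{PGL}_3(\mathbb R))$ and $H_2(\operatorname{Aut}Q)$ map to zero in $H_2(G)$. Here $\mathrm{PGL}_2(\mathbb R)$ acts on one factor of $\mathbb F_0$.

*Proof.* The pairing $(g,1)\wedge(1,h)$ on $\mathrm{PGL}_2(\mathbb R)\times\mathrm{PGL}_2(\mathbb R)$ factors through the signs of the determinants.

The open subsets $(\mathbb P^1\setminus\{\pm i\})^2$ and $(\mathbb P^1\setminus\{0,\infty\})^2$ of $\mathbb F_0$ are algebraic tori on which $\mathrm{GL}_2(\mathbb Z)$ acts. Let $\iota$ be the inversion of such a torus. On the translations of order at most two, $u\mapsto u\wedge\iota$ is a $\mathrm{GL}_2(\mathbb Z)$-invariant homomorphism, hence zero. For the two tori this gives
$$0=(-1/x,y)\wedge(-x,-y)=\varepsilon,\qquad0=(-x,y)\wedge(1/x,1/y)=\varepsilon+(-x,y)\wedge(x,1/y).$$
So $\varepsilon$ and the above pairing vanish. In particular $(ax,y)\wedge(x,by)=0$. Conjugating by $(xy,y)$ gives $(ax,y)\wedge(bx,by)=0$, hence $(ax,y)\wedge(bx,y)=0$. Thus all classes of the diagonal subgroup vanish, and Lemma 2.3 settles the first two groups.

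The group $H_2(\operatorname{Aut}Q)$ is a quotient of $H_2(\mathrm{PGL}_2(\mathbb C))$. Classes of similarities vanish, as these maps are linear. By Lemma 2.3, it remains to consider
$$(-x)\wedge(1/x)=(-x)\wedge(\bar x)+(-x)\wedge(1/\bar x).$$
The first term is a class of similarities. The second vanishes because $x\mapsto-x$ lies in the perfect group $\mathrm{PSU}(1,1)$, which commutes with $x\mapsto1/\bar x$. ∎

Let $A=\{\langle a,t^2+1\rangle\mid a>0\}$. By Lemma 4.4, $\beta$ maps this subgroup isomorphically onto $\mathbb R$.

**Proposition 5.7.** Modulo $A$, the image of $H_2(\mathcal J_*)$ in $H_2(G)$ is generated by the classes $\langle q_z,q_{z'}\rangle$. Modulo $A$, such a class has order at most two and depends only on $\rho(z,z')$.

*Proof.* *Step 1. The image is that of $H_2(\mathrm{PGL}_2(\mathbb K))$.*

Put $P=\mathrm{PGL}_2(\mathbb R)$ and $M=\mathbb K^*/\mathbb K^{*2}=H_1(\mathrm{PGL}_2(\mathbb K))$, and let $\nu\in P$ be $t\mapsto-t$. By the Hochschild–Serre spectral sequence and Lemma 5.6, it suffices to lift generators of $H_1(P;M)$ to classes of $H_2(\mathcal J_*)$ that vanish in $H_2(G)$. Let $\mathrm{St}$ be the module of even finite subsets of $\mathbb P^1(\mathbb R)$. There is an exact sequence
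$$0\to\{\pm1\}\to M\to(\mathbb Z/2)[\mathbb H]\oplus\mathrm{St}\to0 .$$
By Shapiro's lemma, $H_1(P;(\mathbb Z/2)[\mathbb H])=H_1(\mathrm O(2);\mathbb Z/2)$ is generated by $\nu\otimes i$.

Let $P_\infty\subset P$ be the affine group. The inclusion induces an isomorphism on $H_1(-;\mathbb Z/2)$. So $H_1(P;\mathrm{St})$ is the cokernel of $H_2(P_\infty;\mathbb Z/2)\to H_2(P;\mathbb Z/2)$. By Lemma 2.3 and universal coefficients, it is generated by the image of $\varepsilon$, which is $\nu\otimes\{0,\infty\}$. The connecting map sends this class to $\nu(t)/t=-1$, so it does not come from $H_1(P;M)$.

Hence $H_1(P;M)$ is generated by $\nu\otimes(-1)$ and $\nu\otimes(-t^2-1)$. These lift to
$$(x,-t)\wedge(-x,t)\qquad\text{and}\qquad(x,-t)\wedge\bigl((t^2+1)/x,\,t\bigr).$$
The first pair is linear. In the coordinates $(t/x,1/x)$ the second consists of a reflection and a circle inversion, so it lies in $\operatorname{Aut}(Q)$. Both classes vanish by Lemma 5.6.

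By Lemmas 2.3 and 5.6, the image is thus generated by the classes $\langle f,g\rangle$. These are bilinear, alternating and invariant under $P$.

*Step 2. Constants.*

Let $a\in\mathbb R^*$. The class $\langle a,b\rangle$ vanishes for constant $b$, and $\langle a,t-b\rangle$ does not depend on $b\in\mathbb R$. Substituting $t/(t-1)$ for $t$ gives $\langle a,t\rangle=\langle a,t\rangle-\langle a,t-1\rangle=0$. An affine substitution gives $\langle a,q_z\rangle=\langle a,q_i\rangle$, and $\nu$ gives $\langle-1,q_i\rangle=\langle-t,q_i\rangle-\langle t,q_i\rangle=0$. So $\langle\mathbb R^*,\mathbb K^*\rangle=A$. From now on we work modulo $A$.

*Step 3. Irreducible polynomials.*

By affine invariance, $s=\langle t-a,t-b\rangle$ does not depend on the real numbers $a\ne b$. Exchanging them gives $2s=0$. For $g\in P$, the function $q_z\circ g$ is the product of $q_{g^{-1}z}$, a constant, and the square of a function with real zeros and poles.

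Put $r(a)=\langle t-a,q_i\rangle$ and $r(\infty)=0$. By the above, the differences $r(a)-r(b)$ are invariant under the stabiliser $\mathrm O(2)$ of $\{\pm i\}$. Identify $\mathbb P^1(\mathbb R)$ with $\mathrm{SO}(2)$, with origin $\infty$. Then $r$ is a homomorphism that is invariant under inversion. So $2r=0$, and $r=0$ by divisibility. Hence all classes $\langle t-a,q_z\rangle$ vanish.

It follows that $\langle q_z,q_{z'}\rangle$ depends only on the $P$-orbit of $(z,z')$. Some element of $P$ exchanges $z$ and $z'$, so this class has order at most two.

*Step 4. The class $s$ vanishes.*

The determinant induces $H_2(\mathrm{PGL}_2(\mathbb K))\to\bigwedge^2M$. This map kills $\varepsilon$, and on $\bigwedge^2\mathbb K^*$ its kernel is $2\bigwedge^2\mathbb K^*$. By Steps 2 and 3, the map $H_2(\mathrm{PGL}_2(\mathbb K))\to H_2(G)/A$ therefore factors through it.

The linear involutions $X\mapsto-X$ and $Y\mapsto-Y$ preserve every conic of the pencil $tX^2+(1-t)Y^2=1$. This pencil has real base points, so they are conjugate to a pair in $\mathrm{PGL}_2(\mathbb K)$. Their fixed points on the generic conic are defined over $\mathbb K(\sqrt{1-t})$ and $\mathbb K(\sqrt t)$, so their determinants are $t-1$ and $-t$. Their class is thus $\langle t-1,-t\rangle=s$, and it is zero by Lemma 5.6. ∎

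### 5.4. Proof of the main results

*Proof of Theorem 1.1.* The statements in degree one follow from Proposition 4.1. Part (2) follows from Proposition 4.3 and Corollary 4.5.

Let $\xi\in H_2(G)$ satisfy $\beta(\xi)=0$ and $\Psi_2(\xi)=0$. By Proposition 5.3, Lemma 5.4, Proposition 5.5 and Lemma 5.6, it comes from $H_2(\mathcal J_*)$. By Proposition 5.7, it is the sum of an element of $A$ and of classes $\langle q_z,q_{z'}\rangle$ with distinct values of $\rho$. The map $\Psi_2$ vanishes on the divisible group $A$, so formula (2) shows that $\xi\in A$. Since $\beta$ is injective on $A$, we get $\xi=0$. With Corollary 4.5 and Lemma 5.6, this proves (1), and (3) for $n=2$.

Finally, let $X$ be a $3$-cell $Q(0,3)$; it has degree $2$. Consider the cochain that counts modulo $2$ the cells isomorphic to $X$. A $4$-cell with such a facet has degree $1$, and its Bertini involution permutes its facets freely. So we obtain a class in $H^3(G;\mathbb Z/2)$. It vanishes on $T$, which preserves the contractible complex $\mathcal R\times\mathcal N$. The Geiser involution acts antipodally on the cell $X$, so the class is non-zero on $H_3$ of the group it generates. Hence $H_3(T)\to H_3(G)$ is not surjective. ∎

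*Proof of Corollaries 1.2 and 1.3.* Central extensions of a group $H$ by $C$ are classified by $\operatorname{Hom}(H_2(H),C)$ if $H$ is perfect or $C$ is divisible. The value on $g\wedge h$ is the commutator of lifts of $g$ and $h$. So Corollary 1.2 follows from Theorem 1.1(3).

Let $R$ be the kernel of $\hat G=\mathrm{PGL}_3(\mathbb R)*F\to G$. The map $H_2(\hat G)\to H_2(G)$ is zero, so the uncountable group $H_2(G)$ embeds in $R/[R,\hat G]$ by the five-term sequence. Thus $R$ is not the normal closure of a countable set. Lastly, $G/[G,G]$ is locally finite, so $H_2([G,G];\mathbb Q)$ surjects onto $H_2(G;\mathbb Q)=\mathbb R$. ∎

## 6. The complex Cremona group

Let $\sigma\colon[x:y:z]\mapsto[yz:xz:xy]$ and $h\colon[x:y:z]\mapsto[z-x:z-y:z]$. By [UZ], the group $G_{\mathbb C}=\operatorname{Bir}_{\mathbb C}(\mathbb P^2)$ is obtained from $\mathrm{PGL}_3(\mathbb C)$ by adding the generator $\sigma$ and the relations
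$$\sigma^2=1,\qquad(\sigma h)^3=1,\qquad\sigma\tau=\tau\sigma,\qquad\sigma d\sigma=d^{-1},$$
where $\tau$ runs through the permutations of the coordinates and $d$ through the diagonal maps.

*Proof of Theorem 1.4.* We first show that $H_2(\mathrm{PGL}_3(\mathbb C))\to H_2(G_{\mathbb C})$ is zero. As $\mathrm{PGL}_2(\mathbb C)$ is perfect, we have $(ax,y)\wedge(x,by)=0$. All classes of the diagonal subgroup then vanish, as in Lemma 5.6. The remaining generator in Lemma 2.3 is killed by $3$, and conjugation by $\sigma$ changes its sign. So it vanishes too.

It suffices to show that every central extension of $G_{\mathbb C}$ by $\mathbb Q/\mathbb Z$ splits. By the above, it has a splitting $s$ over $\mathrm{PGL}_3(\mathbb C)$. It also has a splitting $s'$ over $\langle\sigma,h\rangle\simeq\mathfrak S_3$, because $H_2(\mathfrak S_3)=0$. The lifts $s(h)$ and $s'(h)$ differ by a central element of order at most two. After twisting $s'$ by the sign character, we may assume that they agree. Then $\tilde\sigma=s'(\sigma)$ satisfies the first two relations.

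In the coordinates $u=\frac{x-1}{x+1}$ and $v=\frac{y-1}{y+1}$, the maps $\sigma=(1/x,1/y)$ and $\tau=(y,x)$ become $(-u,-v)$ and $(v,u)$, which are linear. Hence $\sigma\wedge\tau=0$, and the same holds for the other transpositions. So $\tilde\sigma$ commutes with $s(\tau)$ for every permutation $\tau$.

Consequently $d\mapsto\tilde\sigma s(d)\tilde\sigma s(d)$ is a homomorphism from the diagonal subgroup to $\mathbb Q/\mathbb Z$ that is invariant under permutations. The elements $\tau d\tau^{-1}d^{-1}$ generate the diagonal subgroup, so this homomorphism is trivial. All the relations lift, and the extension splits. ∎

## References

[BM] J. Blanc, F. Mangolte, *Cremona groups of real surfaces*, in: Automorphisms in birational and affine geometry, Springer, 2014; arXiv:1306.6063.

[Br] K. S. Brown, *Cohomology of groups*, Springer, 1982.

[C] A. Comessatti, *Fondamenti per la geometria sopra le superficie razionali dal punto di vista reale*, Math. Ann. 73 (1912).

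[D] I. Dolgachev, *Classical algebraic geometry: a modern view*, Cambridge University Press, 2012.

[He] Y. He, *On syzygies of Mori fibre spaces*, arXiv:2311.08609.

[LS] S. Lamy, J. Schneider, *Generating the plane Cremona groups by involutions*, arXiv:2110.02851.

[LU] A. Lonjou, C. Urech, *Actions of Cremona groups on CAT(0) cube complexes*, Duke Math. J. 170 (2021).

[LZ] S. Lamy, S. Zimmermann, *Signature morphisms from the Cremona group over a non-closed field*, J. Eur. Math. Soc. 22 (2020), 3133–3173.

[M] M. C. McCord, *Singular homology groups and homotopy groups of finite topological spaces*, Duke Math. J. 33 (1966).

[SC] V. V. Shokurov, S. R. Choi, *Geography of log models: theory and applications*, Cent. Eur. J. Math. 9 (2011).

[Sd] C. Scheiderer, *Sums of squares of regular functions on real algebraic varieties*, Trans. Amer. Math. Soc. 352 (2000).

[Se] J.-P. Serre, *Algebraic groups and class fields*, Springer, 1988.

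[Sn] J. Schneider, *Relations in the Cremona group over perfect fields*, arXiv:1906.05265.

[Su] A. A. Suslin, *Homology of $\mathrm{GL}_n$, characteristic classes and Milnor K-theory*, in: Lecture Notes in Math. 1046, Springer, 1984.

[UZ] C. Urech, S. Zimmermann, *A new presentation of the plane Cremona group*, Proc. Amer. Math. Soc. 147 (2019).

[Z1] S. Zimmermann, *The abelianisation of the real Cremona group*, arXiv:1510.08705; Duke Math. J. 167 (2018), 211–267. We refer to the arXiv text.

[Z2] S. Zimmermann, *The real plane Cremona group is an amalgamated product*, Ann. Inst. Fourier 71 (2021), 1023–1045.
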